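# Expected work and time in probabilistic split-join systems: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer and Wojtczak proved that a probabilistic split-join system has finite expected work if and only if it has finite expected time. They also showed that deciding this is in PSPACE and is PosSLP-hard, and that finite expected work can be defined by a short formula over the reals. We give an elementary proof of the whole theorem. The equivalence follows from one induction on time, which also gives an explicit bound on the expected work. The proof uses no conditioned branching process, generating functions or Perron–Frobenius theory.

## 1. Introduction

A probabilistic split-join system (pSJS) models a recursive program whose processes split, run in parallel, return values and join. Started from a process symbol $a$, it takes parallel time $T_a$ and performs total work $W_a$. Definitions are in Section 2. We prove the following.

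**Theorem.** Let $a$ be a process symbol of a pSJS.

**(a)** $\mathbb E W_a$ and $\mathbb E T_a$ are both finite or both infinite. Moreover,
$$
1+\mathbb E W_a\le \exp\Big(\sum_b \mathbb E T_b\Big), \tag{1}
$$
where $b$ ranges over the process symbols reachable from $a$.

**(b)** One can construct in polynomial time an existential formula $\varphi(\xi)$ over the reals that holds exactly when $\xi=\mathbb E W_a<\infty$. In particular, finiteness of the two expectations is decidable in PSPACE.

**(c)** Deciding finiteness is PosSLP-hard under polynomial-time many-one reductions, even for probabilistic pushdown systems.

### Previous work

This is the work–time theorem of Kiefer and Wojtczak [9, Section 3.4], slightly strengthened. They do not have the bound (1). They state (b) with a polynomial-space construction, and they express the value only for *normalised* systems, in which terminating runs end in a single state.

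Theirs is the only earlier proof of the equivalence for pSJSs that I know. It has three stages:

1. Normalise the system.
2. Condition on return values to obtain a multitype branching process, following [3], and compare work and time in the two models by two inductions.
3. Show that a reduced branching process whose mean matrix has spectral radius at least 1 has infinite expected extinction time. This uses an irreducible submatrix, a Perron–Frobenius vector, and estimates on iterated generating functions adapted from [2].

For the complexity statements, they translate pSJSs into pushdown systems and import results of Etessami and Yannakakis, including the circuit gadget of [6].

Winkler and Katoen [10] later characterised finite expected time of pushdown systems by a direct system of equations. In that model work equals time, so the question in (a) does not arise.

### What is new

The main contribution is Lemma 1, which replaces all three stages above. It bounds the expected number of processes at time $n$, given that the run has not yet terminated.

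For Galton–Watson processes, controlling this conditional mean by an infinite product is a classical idea; see [8], and [7] for a probabilistic view of the conditioned process. The observation here is that a bound which is uniform over starting symbols and increasing in $n$ passes through joins unchanged. It can therefore be proved directly for any pSJS.

Parts (b) and (c) are streamlined versions of known ideas, proved in full:

- The equations in Section 4 are split-join versions of the termination equations of [5, 6] (see also [9]) and the runtime equations of [10].
- Section 5 follows the plan of [6, 9], in which a circuit controls a branching probability. Using random signs and the numerator–denominator device (see [1]) avoids any preprocessing of the circuit.

Beyond elementary probability, the proof uses one external result: the existential theory of the reals is decidable in PSPACE (Canny [4]).

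## 2. The model

A pSJS has a finite set $Q$ of *states* and a finite set $\Gamma$ of *process symbols*, disjoint from $Q$. A process symbol is either a basic symbol or a pair $\langle qr\rangle$ with $q,r\in Q$. Put $\Sigma=\Gamma\cup Q$. Each $b\in\Gamma$ has finitely many rules
$$
b\xrightarrow{p}\sigma \qquad\text{or}\qquad b\xrightarrow{p}\langle\sigma\tau\rangle \qquad(\sigma,\tau\in\Sigma),
$$
whose probabilities $p>0$ sum to 1. We count a right-hand side $\langle qr\rangle$ as being of the second kind. In algorithmic statements the probabilities are rationals written in binary.

A *configuration* is a finite binary tree with leaves in $\Sigma$. A subtree $\langle qr\rangle$ that belongs to $\Gamma$ counts as an occurrence of that process symbol; this is how processes join. In one step, all occurrences of process symbols are rewritten simultaneously by independently chosen rules. A configuration with no process symbol is *terminal* and never changes.

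For the run from a configuration $t$, let $N_t(n)$ be the number of occurrences of process symbols after $n$ steps. *Time* and *work* are
$$
T_t=\inf\{n:N_t(n)=0\},\qquad W_t=\sum_{n\ge0}N_t(n).
$$
Clearly $T_t\le W_t$. We use two other immediate consequences of the definition.

**Splits.** A run from $\langle\sigma\tau\rangle$ consists of independent runs from $\sigma$ and $\tau$, side by side, until the first time $J$ at which both are terminal. If $J<\infty$, the configuration at time $J$ is either terminal or a single process symbol $\langle qr\rangle$, from which a fresh run starts.

**Reachability.** Call $b\in\Gamma$ *reachable* if some finite path from $a$, of probability $p_b>0$, leads to a configuration containing $b$. The rest of the run then contains a complete run from $b$, so
$$
\mathbb E T_a\ge p_b\,\mathbb E T_b,\qquad \mathbb E W_a\ge p_b\,\mathbb E W_b. \tag{2}
$$
Deleting the unreachable symbols changes no run from a reachable one. We therefore assume that every symbol of $\Gamma$ is reachable. Section 4 shows how to perform the deletion in polynomial time.

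## 3. Work and time: proof of (a)

Put
$$
\varepsilon_n=\max_{b\in\Gamma}\mathbb P(T_b>n),\qquad C_n=\prod_{k=0}^{n-1}(1+\varepsilon_k).
$$
Thus $1=C_0\le C_1\le\cdots$.

**Lemma 1.** For all $\sigma\in\Sigma$ and $n\ge0$,
$$
\mathbb E N_\sigma(n)\le C_n\,\mathbb P(T_\sigma>n).
$$

*Proof.* For a state, both sides are always 0. For a process symbol and $n=0$, both are 1. Suppose the lemma holds at all times up to $n$. By conditioning on the first rule, it holds at time $n+1$ provided that
$$
\mathbb E N_t(n)\le C_{n+1}\,\mathbb P(T_t>n) \tag{3}
$$
for every right-hand side $t$. For $t\in\Sigma$ this follows from the induction hypothesis. So let $t=\langle\sigma\tau\rangle$, with $J$ as in Section 2.

*The event $J>n$.* Let $\alpha=\mathbb P(T_\sigma>n)$ and $\beta=\mathbb P(T_\tau>n)$. Then $\alpha\le\mathbb P(J>n)$ and $\beta\le\varepsilon_n$. Independence gives
$$
\alpha+\beta=\mathbb P(J>n)+\alpha\beta\le(1+\varepsilon_n)\,\mathbb P(J>n). \tag{4}
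$$
When $J>n$, we have $T_t>n$, and the processes present at time $n$ are those of the two subruns. By the induction hypothesis and (4),
$$
\mathbb E[N_t(n);\,J>n]\le C_n(\alpha+\beta)\le C_{n+1}\,\mathbb P(T_t>n,\ J>n).
$$

*The event $J\le n$.* Condition on $J=j$ and on the configuration at time $j$. If that configuration is terminal, then $N_t(n)=0$. Otherwise it is a single process symbol, and the induction hypothesis applies to the remaining $n-j$ steps. Since $C_{n-j}\le C_{n+1}$,
$$
\mathbb E[N_t(n);\,J\le n]\le C_{n+1}\,\mathbb P(T_t>n,\ J\le n).
$$

Adding the two bounds gives (3). ∎

The lemma gives $\mathbb E N_a(n)\le C_n\varepsilon_n=C_{n+1}-C_n$. Summing over $n$,
$$
1+\mathbb E W_a\le\prod_{n\ge0}(1+\varepsilon_n)
\le\exp\Big(\sum_{n\ge0}\sum_{b\in\Gamma}\mathbb P(T_b>n)\Big)
=\exp\Big(\sum_{b\in\Gamma}\mathbb E T_b\Big).
$$
This is (1). If $\mathbb E T_a<\infty$, the right-hand side is finite by (2), so $\mathbb E W_a<\infty$. The converse follows from $T_a\le W_a$. This proves (a).

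## 4. One system of equations: proof of (b)

Let $Q'=Q\cup\{\bot\}$. A terminating run has *outcome* $q\in Q$ if it ends in the single state $q$, and outcome $\bot$ if it ends in any other terminal tree. For $r,s\in Q'$, put $r\circ s=\langle rs\rangle$ if this pair is in $\Gamma$, and $r\circ s=\bot$ otherwise.

Introduce unknowns $x_{b,q}$ and $y_b$ for $b\in\Gamma$ and $q\in Q'$. For $r\in Q'$, use the constants $y_r=0$, $x_{r,r}=1$, and $x_{r,q}=0$ for $q\ne r$. Consider the equations
$$
x_{b,q}=\sum_{b\xrightarrow{p}\sigma}p\,x_{\sigma,q}
+\sum_{b\xrightarrow{p}\langle\sigma\tau\rangle}p\sum_{r,s\in Q'}x_{\sigma,r}\,x_{\tau,s}\,x_{r\circ s,\,q}, \tag{5}
$$
$$
y_b=1+\sum_{b\xrightarrow{p}\sigma}p\,y_\sigma
+\sum_{b\xrightarrow{p}\langle\sigma\tau\rangle}p\Big(y_\sigma+y_\tau+\sum_{r,s\in Q'}x_{\sigma,r}\,x_{\tau,s}\,y_{r\circ s}\Big), \tag{6}
$$
$$
\sum_{q\in Q'}x_{b,q}=1. \tag{7}
$$
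Write (5)–(6) as $z=F(z)$, where $z=(x,y)$. The map $F$ is monotone on nonnegative vectors.

Let $x^*_{b,q}$ be the probability that the run from $b$ terminates with outcome $q$, and let $y^*_b=\mathbb E W_b$. Conditioning on the first rule, and after a split on the two outcomes, gives $z^*=F(z^*)$. This holds in $[0,\infty]$ with the convention $0\cdot\infty=0$.

Define $z^{(n)}$ like $z^*$, but count only termination within $n$ steps and work done in the first $n$ steps. Then $z^{(0)}=0$ and $z^{(n)}\uparrow z^*$. The same conditioning gives $z^{(n+1)}\le F(z^{(n)})$, because after the first step each subrun, including the run after a join, has at most $n$ steps available. By induction, $z^{(n)}\le F^n(0)\le z^*$. Hence
$$
F^n(0)\uparrow z^*. \tag{8}
$$

**Lemma 2.** If $\mathbb E W_a<\infty$, then $z^*$ is the unique nonnegative real solution of (5)–(7). Otherwise there is no such solution.

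*Proof.* If $\mathbb E W_a<\infty$, then $y^*$ is finite by (2). So the run from each symbol terminates almost surely, and $z^*$ satisfies (7) as well as (5)–(6).

Conversely, let $z=(x,y)$ be a nonnegative real solution. Monotonicity gives $F^n(0)\le z$ for all $n$, so $z^*\le z$ by (8). In particular $\mathbb E W_a<\infty$. Both $x^*$ and $x$ now satisfy (7), and $x^*\le x$, so $x=x^*$.

By (6), it follows that $y=\mathbf 1+My$ and $y^*=\mathbf 1+My^*$ for the same nonnegative matrix $M$. Choose $b$ maximising $\lambda=y_b/y_b^*$, which is defined since $y_b^*\ge1$. Then $y\le\lambda y^*$, so
$$
\lambda y_b^*=1+(My)_b\le1+\lambda(My^*)_b=1+\lambda y_b^*-\lambda .
$$
Thus $\lambda\le1$, and $y=y^*$. ∎

The required formula is
$$
\varphi(\xi):\qquad \exists\,x,y\ge0\ \big[\,(5)\wedge(6)\wedge(7)\wedge \xi=y_a\,\big].
$$
It has polynomial length. The expectations are finite exactly when $\exists\xi\,\varphi(\xi)$ is true, which is decidable in PSPACE [4].

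It remains to find the reachable symbols in polynomial time. The proof of (8) did not use reachability, so (8) also holds before the deletion. Iterate (5) from 0, recording only which coordinates are positive. This set increases, and each round's set determines the next. It therefore stabilises within $|\Gamma||Q'|$ rounds, and by (8) it ends as the set of positive coordinates of $x^*$.

Now form a directed graph on $\Gamma$, ignoring targets outside $\Gamma$:

- A rule $b\to\sigma$ gives an edge from $b$ to $\sigma$.
- A rule $b\to\langle\sigma\tau\rangle$ gives edges from $b$ to $\sigma$, to $\tau$, and to each $r\circ s$ with $x^*_{\sigma,r}x^*_{\tau,s}>0$.

By the description of splits, the reachable symbols are exactly the vertices reachable from $a$ in this graph. This proves (b).

## 5. Hardness: proof of (c)

PosSLP [1] asks whether an arithmetic circuit with inputs $0,1$ and gates $+,-,\times$ has positive output.

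A *probabilistic pushdown system* has rules $sA\xrightarrow{p}s'\gamma$. In control state $s$, such a rule replaces the top stack symbol $A$ by a word $\gamma$ of length at most 2 and moves to control state $s'$. The system stops when the stack is empty.

As in [9], it is regarded as a pSJS whose states are the control states and stack symbols, and whose process symbols are the pairs $\langle sA\rangle$. The configuration $sA_1\cdots A_k$ is the tree $\langle\cdots\langle\langle sA_1\rangle A_2\rangle\cdots A_k\rangle$. Work and time both equal the number of steps.

Given a circuit, take the control states $+1$ and $-1$, and two stack symbols $U_g,V_g$ for each gate or input $g$. The rules, for both values of $s$, are as follows. A bare control state means that the symbol is popped, and probabilities other than 1 are in brackets.

| $g$ | $sU_g$ becomes | $sV_g$ becomes |
|---|---|---|
| $1$ | $s$ | $s$ |
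| $0$ | $s$ $[\frac12]$, or $-s$ $[\frac12]$ | $s$ |
| $h\times k$ | $s\,U_hU_k$ | $s\,V_hV_k$ |
| $h\pm k$ | $s\,U_hV_k$ $[\frac12]$, or $(\pm s)\,V_hU_k$ $[\frac12]$ | $s\,V_hV_k$ $[\frac34]$, or $(-s)\,V_hV_k$ $[\frac14]$ |

Since the circuit is acyclic, each of these symbols is completely processed within a bounded number of steps. The effect is to multiply the control state by a random sign whose law does not depend on $s$. Let $u_g$ and $v_g$ be the means of this sign for $U_g$ and $V_g$.

Successive symbols contribute independent signs, so their means multiply. In the four rows, $(u_g,v_g)$ is therefore
$$
(1,1),\qquad(0,1),\qquad(u_hu_k,\ v_hv_k),\qquad
\Big(\frac{u_hv_k\pm v_hu_k}{2},\ \frac{v_hv_k}{2}\Big).
$$
These are the rules for multiplying, adding and subtracting fractions. By induction, $v_g>0$ and $u_g/v_g$ is the value of $g$. In particular, the output gate $o$ has positive value exactly when $u_o>0$.

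Add two stack symbols $X,Y$ with the deterministic rules
$$
sX\to(+1)\,U_oY,\qquad (+1)\,Y\to(+1),\qquad(-1)\,Y\to(+1)\,XX,
$$
and start from $(+1)X$. This system is constructed in polynomial time.

Each $X$ that reaches the top of the stack uses between 1 and $K$ steps, where $K<\infty$ depends only on the circuit. It is then replaced, independently of the past, by two copies of $X$ with probability $(1-u_o)/2$, and by none otherwise.

The run is thus a depth-first traversal of a random tree in which each vertex has $1-u_o$ children on average. The number of steps lies between the size of this tree and $K$ times that size, also when the size is infinite. The expected size is
$$
\sum_{n\ge0}(1-u_o)^n,
$$
which is finite exactly when $u_o>0$. This proves (c) and completes the proof of the theorem. ∎

## 6. Two remarks

**The exponential in (1) is necessary.** Take the rules $X\xrightarrow{p}\langle XX\rangle$ and $X\xrightarrow{1-p}q$, with no joins and $p<\frac12$. Then $\mathbb E W_X=1/(1-2p)$. By a result of Seneta quoted in the appendix of [9], $\mathbb E T_X\sim2\ln\mathbb E W_X$ as $p\uparrow\frac12$. Inequality (1) gives $\mathbb E T_X\ge\ln(1+\mathbb E W_X)$, so it is optimal up to a constant factor in the exponent.

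**Ternary rules.** As an auxiliary device, [9] also allows rules $b\xrightarrow{p}\langle\sigma_1\sigma_2\sigma_3\rangle$ in systems without joins. The proof covers these too, with the exponent in (1) doubled. In Lemma 1, apply the argument for (4) twice and replace each factor $1+\varepsilon_k$ by its square. In Section 4, such a rule adds $p\prod_i\sum_{r\in Q'}x_{\sigma_i,r}$ to the equation for $x_{b,\bot}$, adds $p\sum_i y_{\sigma_i}$ to the equation for $y_b$, and gives edges from $b$ to the $\sigma_i$.
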